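\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Trace coincidences]{Coincidences among $\SL_2$ trace functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E05; Secondary 30F35, 68R15}
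\keywords{Free group, trace polynomial, length-equivalent curves, composition of ribbons}

\begin{abstract}
A new sufficient condition is given for two words to have the same trace in every $\SL_2(\CC)$ representation of a free group. It comes from reversing the blocks of a word in place. A necessary condition is given for two words to be related by symmetries of two-generator subgroups. Together they disprove Anderson's conjecture that such symmetries account for all trace coincidences.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Traces of words in two matrices appear in invariant theory, in combinatorial group theory and in hyperbolic geometry. Call two elements $u,v$ of a group \emph{trace-equivalent}, written $u\equiv v$, if they have the same trace in every representation into $\SL_2(\CC)$. Horowitz \cite{Horowitz} found arbitrarily large families of pairwise nonconjugate, trace-equivalent elements in the free group $F=\langle a,b\rangle$. Trace-equivalent curves on a surface have the same length in every hyperbolic metric, and Randol \cite{Randol} deduced that the length spectrum of every closed hyperbolic surface has unbounded multiplicity.

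It is natural to ask where these coincidences come from. Two mechanisms are classical. A word in two elements $X,Y$ may be read backwards, and if $X\equiv Y$ then $X$ and $Y$ may be interchanged. Geometrically these are the symmetries of a one-holed torus and of a pair of pants \cite{Buser}. Anderson \cite{Anderson} conjectured that the two mechanisms, applied repeatedly in two-generator subgroups, produce every coincidence. The relation $\equiv$ has also been studied in \cite{GinzburgRudnick, Kapovich, KLSS, Leininger}, and the conjecture is discussed by Lawton, Louder and McReynolds \cite[\S1]{LLM}. We know of no earlier proof or counterexample.

The aim of this paper is to disprove the conjecture. Our construction has a parallel in the work of Reiner, Shaw and van Willigenburg \cite{RSvW} on skew Schur functions, which extends that of Billera, Thomas and van Willigenburg \cite{BTvW} on ribbons. They glue copies of a skew diagram $D$ along a pattern $\alpha$ to form a diagram $\alpha\circ D$. They show that rotating every copy of $D$ \emph{in place} leaves the Schur function unchanged \cite[Theorem 7.6(iv)]{RSvW}, and by iterating such compositions they rotate the layers of a diagram independently. We prove a similar identity for words, and iterate it as they do. The new feature for $2\times2$ matrices is that two unrelated blocks can be reversed together, provided that they alternate.

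Sections \ref{words} and \ref{traces} review words, subgroups and traces. Section \ref{moves} makes the conjecture precise, by defining a relation $\approx$ generated by \emph{two-generator moves}. In Section \ref{sufficient} we prove the following, where $w^*$ denotes $w$ read backwards.

\begin{theorem*}(Theorem \ref{in-place})
Let $w,z\in F$, and consider a product $w_1z_1\cdots w_mz_m$ with every $w_i\in\{w,w^*\}$ and every $z_i\in\{z,z^*\}$. Then
$$
w_1z_1\cdots w_mz_m\ \equiv\ w_1^*z_1^*\cdots w_m^*z_m^* .
$$
\end{theorem*}

Section \ref{necessary} determines the whole $\approx$-class of a word that satisfies a combinatorial condition. Section \ref{counterexamples} combines the two results.

\begin{theorem*}(Theorem \ref{explicit})
The words
$$
u=b^2a^2ba^3b^2aba^2baba^3,\qquad v=ba^3bab^2a^3ba^2baba^2b
$$
satisfy $u\equiv v$ and $u\not\approx v$.
\end{theorem*}

\begin{theorem*}(Theorem \ref{unbounded} and Corollary \ref{surfaces})
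Let $G$ be a nonabelian free group of finite rank, or the fundamental group of a closed orientable surface of genus at least $2$. For every $n$ there are $n$ trace-equivalent elements of $G$, no two of which are related by $\approx$.
\end{theorem*}

We do not obtain a classification of trace-equivalence. Section \ref{classification} suggests what one might look like.

\tableofcontents

\section{Words}\label{words}

A word in $F$ is \emph{positive} if it is nonempty and uses only the letters $a$ and $b$. Two positive words are conjugate exactly when one is a rotation of the other. We write $|w|$ for the length of $w$, and $\|w\|$ for the least length of a conjugate of $w$. The \emph{content} of $w$ is its image $c(w)$ in the abelianization $\ZZ^2$. Thus $w\neq1$ is conjugate to a positive word if and only if $\|w\|$ is the sum of the two coordinates of $c(w)$.

The \emph{reverse} $w^*$ is $w$ read backwards. If $\iota$ is the automorphism $a\mapsto a^{-1}$, $b\mapsto b^{-1}$, then $w^*=\iota(w)^{-1}$.

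\subsection{Operations on words}

A \emph{pattern} is a finite sequence $\alpha=(\alpha_1,\ldots,\alpha_m)$ of signs. We write $-\alpha$ for its negative and $\alpha^*$ for its reverse.

\begin{definition}
A \emph{frame} is a quadruple $\Phi=(P^+,P^-;Q^+,Q^-)$ of elements of $F$, or of $2\times2$ matrices. Put
$$
\Phi^*=(P^-,P^+;Q^-,Q^+),\qquad \Phi'=(Q^+,Q^-;P^+,P^-).
$$
The \emph{composition} of a pattern with a frame is the alternating product
$$
\alpha\circ\Phi=P^{\alpha_1}Q^{\alpha_2}P^{\alpha_3}Q^{\alpha_4}\cdots ,
$$
whose factors we call \emph{slots}. For patterns $\beta,\gamma$ of odd length, define the frame
$$
(\beta,\gamma)\circ\Phi=(\beta\circ\Phi,\ \beta^*\circ\Phi;\ \gamma\circ\Phi',\ \gamma^*\circ\Phi').
$$
\end{definition}

Note that $\alpha\circ\Phi^*=(-\alpha)\circ\Phi$.

\begin{example}\label{running}
Let $\Phi=(ba,ab;\,ba^2,a^2b)$ and $\alpha=(-,+,+,-,+,+,+,+)$. Then
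$$
\begin{aligned}
\alpha\circ\Phi&=ab\cdot ba^2\cdot ba\cdot a^2b\cdot ba\cdot ba^2\cdot ba\cdot ba^2,\\
\alpha\circ\Phi^*&=ba\cdot a^2b\cdot ab\cdot ba^2\cdot ab\cdot a^2b\cdot ab\cdot a^2b .
\end{aligned}
$$
The first word is a rotation of the word $u$ of the introduction, and the second is $v$.
\end{example}

\subsection{Subgroups of rank two}

An element of a free group is \emph{primitive} if it belongs to a basis. We use a classical result of Nielsen: in a free group of rank two, primitive elements with the same image in the abelianization are conjugate; see \cite[\S I.4]{LyndonSchupp}.

A nontrivial finitely generated subgroup $K\leq F$ has a \emph{core graph} $\Gamma_K$, introduced by Stallings \cite{Stallings}. This is a finite connected directed graph with no vertex of valence one, whose edges are labelled $a$ or $b$. Distinct edges with the same label have distinct initial vertices and distinct terminal vertices. Reading labels identifies $\pi_1(\Gamma_K)$ with a conjugate of $K$. The nontrivial conjugacy classes of $K$ correspond to cyclically reduced closed paths, and such paths have cyclically reduced labels. So an element of $K$ is conjugate in $F$ to a positive word exactly when its path is directed.

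\begin{lemma}\label{returns}
Suppose that $K$ has rank two and that $\Gamma_K$ is strongly connected. Then some conjugate of $K$ has a basis of positive words $X,Y$, beginning with $a$ and $b$ respectively, such that the closed directed paths of $\Gamma_K$ are, up to rotation, the products of $X$'s and $Y$'s.
\end{lemma}

\begin{proof}
There is one more edge than there are vertices, and every out-degree is $1$ or $2$. Hence exactly one vertex $o$ has out-degree $2$. Deleting the two edges that leave $o$ gives a spanning tree directed towards $o$. Let $X$ and $Y$ be the labels of the two directed paths that leave $o$ and stop at their first return.
\end{proof}

\section{Trace functions}\label{traces}

By the theorem of Fricke and Vogt, the trace of a word in $X,Y\in\SL_2(\CC)$ is a polynomial in $\tr X$, $\tr Y$ and $\tr XY$ that depends only on the word; see \cite{Horowitz}. Since $\tr X=\tr X^{-1}$, it follows that for every $W\in F$ and all elements $X,Y$ of a group,
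\begin{align}
W(X,Y)&\equiv W(X^{-1},Y^{-1}),\label{reversal}\\
W(X,Y)&\equiv W(Y,X)\qquad\text{if }X\equiv Y.\label{interchange}
\end{align}
In particular $w\equiv\iota(w)\equiv w^*$. We also need two standard invariants, the second of which is read off from an extreme coefficient.

\begin{lemma}\label{invariants}
If $u\equiv v$ in $F$, then $c(u)=\pm c(v)$ and $\|u\|=\|v\|$.
\end{lemma}

\begin{proof}
Diagonal representations give the first assertion. For the second, send $a$ to $D=\operatorname{diag}(t,t^{-1})$ and $b$ to $CDC^{-1}$, where $C\in\SL_2(\CC)$ has no zero entry. The trace of $w$ is a Laurent polynomial in $t$ of degree at most $\|w\|$. If $w$ is conjugate to a power of $a$ or $b$, the degree is clearly $\|w\|$. Otherwise the coefficient of $t^{\|w\|}$ is a product of entries of $C$ and $C^{-1}$, so it is nonzero.
\end{proof}

\section{Two-generator moves}\label{moves}

An isomorphism $\sigma:K\to K'$ between subgroups of a group $G$ is \emph{character-preserving} if $\sigma(k)\equiv k$ in $G$ for all $k\in K$. Some care is needed in saying that such a map explains a coincidence. Indeed, whenever $u\equiv v$ and $u,v$ generate a free group of rank two, the automorphism of that group which interchanges them is character-preserving. The next definition excludes this tautology.

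\begin{definition}\label{move}
Let $K,K'\leq G$ be free of rank two, let $\sigma:K\to K'$ be character-preserving, and let $u\in K$. Passing from $u$ to $v=\sigma(u)$ is a \emph{two-generator move} if either
\begin{enumerate}[(a)]
\item $u$ is not primitive in $K$, or
\item $K'=K$, and the images of $u$ and $v$ do not generate $K/[K,K]$.
\end{enumerate}
Let $\approx$ be the equivalence relation on $G$ generated by conjugation, inversion and two-generator moves.
\end{definition}

The inverse of a move is a move, and $u\approx v$ implies $u\equiv v$.

If $X,Y$ freely generate $K$, then every instance of \eqref{reversal} is a move of type (b). An instance of \eqref{interchange} in which $W$ has content $(i,j)$ is a move of type (b) unless $i^2-j^2=\pm1$. In that case it is a move of type (a), unless $W$ is conjugate to $a^{\pm1}$ or $b^{\pm1}$, when it only restates the hypothesis $X\equiv Y$. If $X,Y$ generate an infinite cyclic subgroup of $F$, then \eqref{reversal} and \eqref{interchange} can only fix or invert an element. Hence everything in $F$ that is derivable from \eqref{reversal} and \eqref{interchange} is accounted for by $\approx$.

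We may therefore state the conjecture in the following form. The formulation is ours. It allows more moves than the two classical ones, so a counterexample to it is also a counterexample for those.

\begin{conjecture}[Anderson \cite{Anderson}]\label{anderson}
If $u\equiv v$ in $F$, then $u\approx v$.
\end{conjecture}

\section{Sufficient conditions}\label{sufficient}

\subsection{Frames of matrices}

Two frames of complex $2\times2$ matrices are \emph{equivalent} if one is obtained from the other by
$$
P^\pm\longmapsto gP^\pm h^{-1},\qquad Q^\pm\longmapsto hQ^\pm g^{-1}
$$
for some $g,h\in\GL_2(\CC)$. When $\alpha$ has even length, this does not change $\tr(\alpha\circ\Phi)$. We consider two closed subsets of the space of all such frames:
\begin{enumerate}
\item[$\bullet$] $\mathcal S$, the closure of the set of frames equivalent to a frame of four symmetric matrices;
\item[$\bullet$] $\mathcal T$, the closure of the set of frames equivalent to one of the form $(W,W^T;Z,Z^T)$.
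\end{enumerate}
Both sets are stable under equivalence and under $\Phi\mapsto\Phi^*$.

\begin{lemma}\label{matrix}
\begin{enumerate}[(i)]
\item $\mathcal T\subseteq\mathcal S$.
\item If $\Phi\in\mathcal S$ and $\beta,\gamma$ have odd length, then $(\beta,\gamma)\circ\Phi\in\mathcal T$.
\item If $\Phi\in\mathcal T$ and $\alpha$ has even length, then $\tr(\alpha\circ\Phi)=\tr(\alpha\circ\Phi^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) it suffices to treat $(W,W^T;Z,Z^T)$ for a dense set of pairs $W,Z$. So we may assume that the symmetric parts $S$ of $W$ and $T$ of $Z$ are invertible, and that $TS$ has distinct eigenvalues. Two independent eigenvectors of $TS$ are then orthogonal for both of the symmetric forms $S$ and $T^{-1}$. Hence there is a $g$ for which $gSg^T$ and $gT^{-1}g^T$ are diagonal.

Apply the equivalence given by this $g$ and $h=(g^T)^{-1}$. The frame keeps its form, and now $W$ and $Z$ have diagonal symmetric parts. In each of the four matrices, the two off-diagonal entries are therefore negatives of one another. The equivalence with $g=I$ and $h=\operatorname{diag}(1,-1)$ negates the second column of $P^\pm$ and the second row of $Q^\pm$. This makes all four matrices symmetric.

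For (ii), the map $\Phi\mapsto(\beta,\gamma)\circ\Phi$ is continuous. It respects equivalence because $\beta$ and $\gamma$ have odd length. So we may assume that $\Phi$ consists of symmetric matrices. Then $\beta^*\circ\Phi$ is the transpose of $\beta\circ\Phi$, and $\gamma^*\circ\Phi'$ is the transpose of $\gamma\circ\Phi'$.

For (iii), let $\alpha^\dagger=(\alpha_1,\alpha_m,\alpha_{m-1},\ldots,\alpha_2)$. Transposing a product and rotating it gives
$$
\begin{aligned}
\tr(\alpha\circ\Phi)&=\tr(\alpha^\dagger\circ\Phi)&&\text{if $\Phi$ consists of symmetric matrices},\\
\tr(\alpha\circ\Phi^*)&=\tr(\alpha^\dagger\circ\Phi)&&\text{if }\Phi=(W,W^T;Z,Z^T).
\end{aligned}
$$
By invariance and continuity, the first identity holds on $\mathcal S$ and the second on $\mathcal T$. Now use (i).
\end{proof}

\subsection{Reversal in place}

\begin{definition}
The \emph{mirror frames} form the smallest set of frames in $F$ that contains $(w,w^*;z,z^*)$ for all $w,z\in F$, and is closed under $\Phi\mapsto\Phi^*$ and under $\Phi\mapsto(\beta,\gamma)\circ\Phi$ for all $\beta,\gamma$ of odd length.
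\end{definition}

\begin{theorem}\label{in-place}
If $\Phi$ is a mirror frame and $\alpha$ is a pattern of even length, then
$$
\alpha\circ\Phi\equiv\alpha\circ\Phi^*.
$$
\end{theorem}

\begin{proof}
By Lemma \ref{matrix}(iii), it suffices to show that $\rho(\Phi)\in\mathcal T$ for every representation $\rho:F\to\SL_2(\CC)$. By parts (i) and (ii) of that lemma, we need only do this for $\Phi=(w,w^*;z,z^*)$.

For a dense set of $\rho$, we can conjugate so that $\rho(a)$ is diagonal and $\rho(b)$ has nonzero off-diagonal entries. A further diagonal conjugation makes $\rho(b)$ symmetric. Then $\rho(w^*)=\rho(w)^T$ and $\rho(z^*)=\rho(z)^T$, so $\rho(\Phi)\in\mathcal T$. The general case follows because $\mathcal T$ is closed.
\end{proof}

\begin{example}
The two words of Example \ref{running} are trace-equivalent. For instance, at $a=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ both have trace $5707$.
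\end{example}

\subsection{Iterated composition}\label{iterated}

As with compositions of ribbons, the layers of an iterated composition can be reversed independently. We record the case that we need. Let $\beta=(+,+,-)$, and let $\tau$ be the substitution on patterns that replaces $+$ by $\beta$ and $-$ by $\beta^*$. For every pattern $\delta$,
\begin{equation}\label{associative}
\delta\circ\bigl((\beta,\beta)\circ\Phi\bigr)=\tau(\delta)\circ\Phi .
\end{equation}

Write $\Phi^{[+]}=\Phi$ and $\Phi^{[-]}=\Phi^*$, and put
$$
\Psi=(ab,\,ba;\ a^2b^2,\,b^2a^2).
$$
Given signs $\varepsilon=(\varepsilon_1,\ldots,\varepsilon_k)$ and a pattern $\alpha$ of even length, define
$$
\Phi_1=\Psi^{[\varepsilon_1]},\qquad
\Phi_{i+1}=\bigl((\beta,\beta)\circ\Phi_i\bigr)^{[\varepsilon_{i+1}]},\qquad
u_\varepsilon=\alpha\circ\Phi_k .
$$

\begin{proposition}\label{family}
The $2^k$ words $u_\varepsilon$ are trace-equivalent. If $\alpha$ contains both signs, in unequal numbers, then they are pairwise nonconjugate.
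\end{proposition}

\begin{proof}
By \eqref{associative}, for each $i$ we have $u_\varepsilon=\delta\circ\Phi_i$, where $\delta$ has even length and does not depend on $\varepsilon_1,\ldots,\varepsilon_i$. Changing $\varepsilon_i$ replaces the mirror frame $\Phi_i$ by $\Phi_i^*$. So the first assertion follows from Theorem \ref{in-place}.

For the second, define patterns $\delta_k=\varepsilon_k\alpha$ and $\delta_i=\varepsilon_i\tau(\delta_{i+1})$, so that $u_\varepsilon=\delta_1\circ\Psi$. Each $\delta_i$ contains both signs, in unequal numbers. Suppose that $u_{\varepsilon'}$ is the rotation of $u_\varepsilon$ by $d$ letters, and let $\delta_i'$ be the patterns belonging to $\varepsilon'$.

In both words, the letters in positions $j$ and $j+1$ differ when $j\equiv1,4\pmod 6$ and agree when $j\equiv3,5\pmod 6$. This excludes $d\equiv\pm1,\pm2\pmod 6$. If $d\equiv3$, these letters must also agree when $j\equiv2$. Every $Q$-slot then has the opposite sign to the preceding $P$-slot, so the two signs occur equally often in $\delta_1$, which is false. Hence $6\mid d$, and $\delta_1'$ is a rotation of $\delta_1$.

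Suppose that $\delta_i'$ is a rotation of $\delta_i$, with $i<k$. The majority sign of $\delta_i$ is $\varepsilon_i$, so $\varepsilon_i'=\varepsilon_i$. The middle positions of the triples form the only residue class modulo $3$ on which $\delta_i$ is constant, and likewise for $\delta_i'$. So the rotation is by a multiple of $3$, and $\delta_{i+1}'$ is a rotation of $\delta_{i+1}$. Finally, comparing the majority signs of $\delta_k$ and $\delta'_k$ gives $\varepsilon'_k=\varepsilon_k$.
\end{proof}

\section{Necessary conditions}\label{necessary}

We now restrict the words that can be reached from a positive word by two-generator moves.

\subsection{Rigid words}

\begin{definition}\label{rigid}
A \emph{parsing} of a positive word $u$ is an expression of some rotation of $u$ as a product of $X$'s and $Y$'s, where $X$ and $Y$ are positive words beginning with $a$ and $b$ respectively. The parsing is \emph{essential} if $(X,Y)\neq(a,b)$ and either
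\begin{enumerate}[(a)]
\item each of $X,Y$ is used at least twice, or
\item $c(X)=c(Y)$, and the product has at least three factors.
\end{enumerate}
The word $u$ is \emph{rigid} if it is not a proper power and has no essential parsing.
\end{definition}

\begin{lemma}\label{whole}
Every character-preserving isomorphism $\sigma$ from $F$ onto a subgroup of $F$ is an inner automorphism, or an inner automorphism composed with $\iota$.
\end{lemma}

\begin{proof}
By Lemma \ref{invariants}, $F$ is the union of the two subgroups on which $c\sigma=c$ and $c\sigma=-c$. A group is not the union of two proper subgroups, so after composing with $\iota$ if necessary we have $c\sigma=c$. The same lemma then shows that $\sigma(a)$ is conjugate to $a$ and $\sigma(b)$ to $b$.

After composing with an inner automorphism, we may assume that $\sigma(a)=a$ and $\sigma(b)=gbg^{-1}$, where the reduced word $g$ neither begins with $a^{\pm1}$ nor ends with $b^{\pm1}$. Then $2=\|\sigma(ab)\|=2+2|g|$, so $g=1$.
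\end{proof}

\begin{theorem}\label{rigid-class}
If $u$ is rigid, then the $\approx$-class of $u$ in $F$ consists of the conjugates of $u^{\pm1}$ and of $(u^*)^{\pm1}$.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be this set of conjugates. It lies in the class of $u$, since applying $\iota$ is a move. Conjugation, inversion and $\iota$ carry moves to moves and act transitively on $\mathcal C$. So it suffices to prove that every move $\sigma:K\to K'$ takes $u$ to an element $v\in\mathcal C$. Observe that $u$ is represented by a closed directed path in $\Gamma_K$, and that a connected subgraph of $\Gamma_K$ of rank two is all of $\Gamma_K$.

\smallskip
\emph{Case 1: $u$ is not primitive in $K$.}
If the path of $u$ covered only a single cycle of $\Gamma_K$, then $u$ would be a power of a primitive element. This is impossible, as $u$ is neither primitive nor a proper power. Hence the path covers $\Gamma_K$, which is therefore strongly connected.

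Lemma \ref{returns} gives a parsing of $u$ in which both $X$ and $Y$ are used. If one of them were used only once, then $u$ would be primitive in $K$. So each is used at least twice, and rigidity forces $(X,Y)=(a,b)$. Thus $K=F$, and $v\in\mathcal C$ by Lemma \ref{whole}.

\smallskip
\emph{Case 2: $u$ is primitive in $K$.}
Now $\sigma$ is an automorphism of $K$, and the images $[u],[v]$ do not generate $K/[K,K]$. As in Lemma \ref{whole}, we have $c\sigma=\pm c$ on $K$. If the sign is negative, precompose $\sigma$ with the automorphism that inverts a basis of $K$. This automorphism is character-preserving by \eqref{reversal}, and by Nielsen's result the effect is to replace $v$ by a conjugate of $v^{-1}$. So we may assume that $c\sigma=c$.

Since $\sigma$ also preserves $\|\cdot\|$, both $\sigma$ and $\sigma^{-1}$ take classes of closed directed paths to classes of closed directed paths. In particular $v$ is such a path. There are three possibilities for the paths of $u$ and $v$.

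If they are disjoint, then each covers a single cycle, and goes around it once because it is primitive. Then $[u]$ and $[v]$ generate $K/[K,K]$, which is excluded. If they meet and together cover a single cycle, then $v$ is conjugate to $u$.

Otherwise they meet and together cover $\Gamma_K$, which is then strongly connected. Take $X,Y$ as in Lemma \ref{returns}, and use $[X],[Y]$ as a basis of $K/[K,K]$. The images of the closed directed paths are the nonzero elements of $\NN^2$. Hence $\sigma$ induces an automorphism of the monoid $\NN^2$, that is, it fixes or interchanges $[X]$ and $[Y]$.

If $[v]=[u]$, then $v$ is conjugate to $u$ by Nielsen's result. If not, then $[u]=(i,j)$ and $[v]=(j,i)$ with $i\neq j$, and $c(X)=c(Y)$ because $c\sigma=c$. We have $i+j\neq1$, since $[u]$ and $[v]$ do not generate. We have $i+j\neq2$, since $u$ is not a square. So $u$ has an essential parsing of type (b), contrary to rigidity.
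\end{proof}

\subsection{Almost all compositions are rigid}

Call a frame of positive words \emph{marked} if $|P^+|=|P^-|$ and $|Q^+|=|Q^-|$, the words $P^\pm$ begin with $ab$ and $ba$ in some order, and the words $Q^\pm$ begin with $aa$ and $bb$ in some order. The frame $\Psi$ is marked. So are all the frames $\Phi_i$ of Section \ref{iterated}, because $\beta$ and $\beta^*$ begin with different signs.

The next proof uses a standard device from automata theory.

\begin{lemma}\label{forbidden}
Let $\Phi$ be marked. Let $X,Y$ be positive words beginning with $a$ and $b$ respectively, with $(X,Y)\neq(a,b)$. Then there is a pattern $\omega$ of even length such that $\omega\circ\Phi$ is not a subword of any product of $X$'s and $Y$'s.
\end{lemma}

\begin{proof}
Form a graph from two directed cycles, labelled $X$ and $Y$, that share only their initial vertex $o$. From a given vertex, a positive word can be read in at most one way. Only at $o$ can both letters be read.

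Suppose that every $\omega\circ\Phi$ can be read from some vertex. Choose $\omega$ of even length for which the set $V$ of such vertices is smallest. Extending $\omega$ cannot enlarge $V$, so every extension can be read from every vertex of $V$.

Fix a vertex of $V$ and read $\omega\circ\Phi$ from it. From the vertex reached, both $P^+$ and $P^-$ can be read, so this vertex is $o$. In the same way we are at $o$ after reading either of $P^\pm$, and again after reading either of $Q^\pm$. Thus each of the four words of $\Phi$ is a product of $X$'s and $Y$'s. So $X$ is a prefix of a word beginning with $ab$ and of a word beginning with $aa$, whence $X=a$. Similarly $Y=b$, a contradiction.
\end{proof}

The following counting argument is in the style of Arzhantseva and Ol'shanskii \cite{AO}.

\begin{proposition}\label{generic}
Let $\Phi$ be marked, and let $\alpha$ be a uniformly random pattern of even length $m$. Then $u=\alpha\circ\Phi$ is rigid with probability tending to $1$ as $m\to\infty$.
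\end{proposition}

\begin{proof}
Let $p=|P^\pm|$, $q=|Q^\pm|$ and $M=\max(p,q)$. Then $u$ has length $N=m(p+q)/2$, and $u$ determines $\alpha$. Put $\ell=\lceil3M\log_2N\rceil$.

\smallskip
\emph{Step 1: long subwords do not repeat.}
Fix $i<j\leq N-\ell+1$, and condition on the signs of the slots that begin before position $j$. If the subwords of length $\ell$ at positions $i$ and $j$ are equal, then the one at $j$ is determined letter by letter. It contains at least $\ell/M-2$ whole slots, and their signs are then forced. So this event has probability at most $2^{2-\ell/M}\leq4N^{-3}$. With probability at least $1-4/N$, it occurs for no pair $i,j$.

Assume this, with $N\geq3\ell$, and read $u$ cyclically. Then no subword of length $3\ell$ occurs at two positions, since one of its thirds would avoid the seam of $u$ in both occurrences. Hence $u$ is not a proper power, and every essential parsing of $u$ has $|X|,|Y|<3\ell$.

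\smallskip
\emph{Step 2: parsings with a long factor.}
Choose a constant $L$ so large that $(eL)^{N/L}\leq2^{m/2}$. This is possible because $N/m$ is fixed. Consider a pair with $L\leq\max(|X|,|Y|)<3\ell$. A product of $X$'s and $Y$'s of length $N$ is determined by the positions at which the longer of the two words begins, a tie being broken in favour of $X$. So the number of such products is at most
$$
\sum_{s\leq N/L}\binom Ns\leq(eL)^{N/L}\leq2^{m/2}.
$$
There are at most $2^{6\ell}$ pairs and $N$ rotations. The probability that $u$ has such a parsing is thus at most $N2^{6\ell}2^{-m/2}$, which tends to $0$.

\smallskip
\emph{Step 3: parsings with short factors.}
There remain finitely many pairs $(X,Y)\neq(a,b)$ with $|X|,|Y|<L$. For each of them take a pattern $\omega$ from Lemma \ref{forbidden}. With probability tending to $1$, each of these patterns occurs in $\alpha$ starting at an odd position. Then $u$ has no parsing by any of these pairs.
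\end{proof}

\section{Counterexamples}\label{counterexamples}

\subsection{A short pair}

The \emph{gaps} of the word $ba^{n_1}ba^{n_2}\cdots ba^{n_r}$ are the numbers $n_1,\ldots,n_r$, read cyclically. Up to rotation, the gaps of its reverse are $n_r,\ldots,n_1$.

\begin{theorem}\label{explicit}
Let $u$ and $v$ be the words with gaps
$$
(0,2,3,0,1,2,1,3)\qquad\text{and}\qquad(3,1,0,3,2,1,2,0).
$$
Then $u\equiv v$ and $u\not\approx v$. Hence Conjecture \ref{anderson} is false.
\end{theorem}

\begin{proof}
Example \ref{running} and Theorem \ref{in-place} give $u\equiv v$. The consecutive gaps $3,1,0$ occur in $v$, but in neither $u$ nor $u^*$. By Theorem \ref{rigid-class}, it remains to show that $u$ is rigid. We use three properties of its gaps $n_1,\ldots,n_8$.
\begin{enumerate}[(1)]
\item Each of $0,1,2,3$ occurs exactly twice.
\item The only repeated pair of consecutive gaps is $(n_3,n_4)=(n_8,n_1)=(3,0)$.
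\item The odd-numbered gaps take three values, as do the even-numbered gaps.
\end{enumerate}
By (2), $u$ is not a proper power. Suppose that it has an essential parsing, and let $x,y$ be the numbers of $b$'s in $X,Y$. By (3), neither $(x,y)=(0,2)$ nor $(x,y)=(2,2)$ is possible, since every second gap would lie inside a factor.

The content of $u$ is $(12,8)$. So a parsing of type (b) would have four factors and $x=y=2$. Hence the parsing is of type (a).

Suppose that $x=0$. Then $y\in\{1,4\}$. If $y=4$, then three consecutive gaps repeat, contrary to (2). If $y=1$, then $Y=b$ because a gap $0$ occurs, and $X=a$ because a gap $1$ occurs. This is excluded.

So $x,y\geq1$ and $x+y\leq4$. The gap at a junction of consecutive factors $Z_1,Z_2$ is a number $J(Z_1,Z_2)$, equal to the number of $a$'s ending $Z_1$ plus the number beginning $Z_2$.

Suppose that $x=y=1$. All four values occur, so each gap determines the two factors adjacent to it. The gaps $0$ and $2$ are each followed somewhere by $1$, and the gaps $0$ and $1$ are each followed somewhere by $2$. So the values $0,1,2$ all have the same factor on their right. But only two values can have a given factor on their right.

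In the remaining cases, one factor $T$ contains a single $b$, and the other factor $Z$ contains two or three. If $Z$ contains three, then by (2) its two occurrences contain the gaps $n_3,n_4$ and $n_8,n_1$. Hence
$$
J(Z,Z)+J(T,T)=n_2+n_6=4,\qquad J(Z,T)+J(T,Z)=n_5+n_7=2,
$$
whereas these two sums must be equal.

If $Z$ contains two $b$'s, then by (1) it is used exactly twice, and the gap inside it determines the parsing. Each choice gives two different values to the same junction:
$$
\begin{array}{c|c|c}
\text{gap inside }Z&\text{junction}&\text{values}\\ \hline
n_1=n_4=0&J(Z,T)&n_2=2,\ n_5=1\\
n_5=n_7=1&J(T,T)&n_1=0,\ n_2=2\\
n_2=n_6=2&J(Z,T)&n_3=3,\ n_7=1\\
n_3=n_8=3&J(T,Z)&n_2=2,\ n_7=1
\end{array}
$$
Thus $u$ has no essential parsing.
\end{proof}

\subsection{Arbitrarily many classes}

\begin{theorem}\label{unbounded}
For every $n$ there are $n$ trace-equivalent positive words in $F$, no two of which are related by $\approx$.
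\end{theorem}

\begin{proof}
Choose $k$ with $2^{k-1}\geq n$, and let $\alpha$ be a uniformly random pattern of even length $m$. With probability tending to $1$, it contains both signs in unequal numbers. By Proposition \ref{generic}, applied to each of the $2^k$ frames $\Phi_k$, all the words $u_\varepsilon$ are rigid with probability tending to $1$. Fix an $\alpha$ with both properties.

By Proposition \ref{family}, the $u_\varepsilon$ are trace-equivalent and pairwise nonconjugate. By Theorem \ref{rigid-class}, the $\approx$-class of each contains at most two conjugacy classes of positive words. So they lie in at least $2^{k-1}$ different $\approx$-classes.
\end{proof}

\subsection{Other free groups and surface groups}

\begin{corollary}\label{surfaces}
Let $G$ be a nonabelian free group of finite rank, or the fundamental group of a closed orientable surface of genus $g\geq2$. For every $n$ there are $n$ trace-equivalent elements of $G$, no two of which are related by $\approx$ in $G$.
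\end{corollary}

\begin{proof}
Let $\Pi=\langle a,b,a',b'\mid[a,b]=[a',b']\rangle$, which contains $F$. Let $r_s:\Pi\to F$ be the retraction that sends $a'$ and $b'$ to the conjugates of $a$ and $b$ by $[a,b]^s$. By a theorem of Baumslag \cite{Baumslag}, each nontrivial element of $\Pi$ has nontrivial image under $r_s$ for all large $s$.

We may assume that $F\leq G\leq\Pi$. For the surface group, take the kernel of the map $\Pi\to\ZZ/(g-1)$ that sends $a'$ to $1$ and the other generators to $0$. For free groups, note that $a,b,a'$ freely generate a free group by the Freiheitssatz, and that this group contains free groups of every rank at least two having $F$ as a free factor.

The words of Theorem \ref{unbounded} remain trace-equivalent in $G$. Suppose that two of them are joined in $G$ by a finite chain of conjugations, inversions and moves. Choose $s$ so that each rank two subgroup occurring in the chain has nonabelian image under $r_s$. Such an image is free of rank two, so $r_s$ is injective on the subgroup, because free groups of finite rank are Hopfian. Every representation of $F$ pulls back to $G$ along $r_s$. Hence $r_s$ carries each move of the chain to a move in $F$, contradicting Theorem \ref{unbounded}.
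\end{proof}

\section{Towards a classification}\label{classification}

The basic case of Theorem \ref{in-place} has a second explanation, which suggests how the conjecture might be repaired. Let $a,b$ be symmetric matrices in $\SL_2(\CC)$, let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and put $A=wJ$ and $B=J^{-1}z$. Then $A^{-1}=-w^*J$ and $B^{-1}=-J^{-1}z^*$. For the frame $(w,w^*;z,z^*)$, it follows that
$$
P^{\varepsilon}Q^{\eta}=\varepsilon\eta\,A^{\varepsilon}B^{\eta}\qquad(\varepsilon,\eta=\pm1).
$$
So reversal in place is the classical symmetry \eqref{reversal}, applied to $A$ and $B$. These matrices lie in the extension of $F$ by the half-turn $J$, but not in $F$ itself.

Inside $F$, the symmetry acts on the group generated by the four products $P^\varepsilon Q^\eta$, which in general has rank three. It is the involution of a four-holed sphere whose boundary traces agree in pairs, which is familiar from the theory of mutation \cite{Ruberman}. We end by asking whether such enlargements are the only thing missing from Anderson's picture.

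\begin{question}
Let $\rho:F\to\SL_2(\CC)$ be a generic representation, and let $\widehat F$ be the smallest subgroup of $\mathrm{PSL}_2(\CC)$ that contains the image of $F$ and, with any two elements generating a nonelementary group, contains the half-turn that inverts both. Are trace-equivalent elements of $F$ always conjugate in $\widehat F$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Anderson}
J.W. Anderson, Variations on a theme of Horowitz, in {\it Kleinian Groups and Hyperbolic 3-Manifolds}, London Math. Soc. Lecture Note Ser. {\bf 299}, Cambridge University Press, 2003, 307--341.

\bibitem{AO}
G.N. Arzhantseva and A.Yu. Ol'shanskii, The class of groups all of whose subgroups with lesser number of generators are free is generic, {\it Math. Notes} {\bf 59} (1996), 350--355.

\bibitem{Baumslag}
G. Baumslag, On generalised free products, {\it Math. Z.} {\bf 78} (1962), 423--438.

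\bibitem{BTvW}
L.J. Billera, H. Thomas, and S. van Willigenburg, Decomposable compositions, symmetric quasisymmetric functions and equality of ribbon Schur functions, {\it Adv. Math.} {\bf 204} (2006), 204--240.

\bibitem{Buser}
P. Buser, {\it Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser, Boston, 1992.

\bibitem{GinzburgRudnick}
D. Ginzburg and Z. Rudnick, Stable multiplicities in the length spectrum of Riemann surfaces, {\it Israel J. Math.} {\bf 104} (1998), 129--144.

\bibitem{Horowitz}
R.D. Horowitz, Characters of free groups represented in the two-dimensional special linear group, {\it Comm. Pure Appl. Math.} {\bf 25} (1972), 635--649.

\bibitem{Kapovich}
I. Kapovich, On quantitative aspects of trace polynomials, preprint {\tt arXiv:2605.25265}.

\bibitem{KLSS}
I. Kapovich, G. Levitt, P. Schupp, and V. Shpilrain, Translation equivalence in free groups, {\it Trans. Amer. Math. Soc.} {\bf 359} (2007), 1527--1546.

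\bibitem{LLM}
S. Lawton, L. Louder, and D.B. McReynolds, Decision problems, complexity, traces, and representations, {\it Groups Geom. Dyn.} {\bf 11} (2017), 165--188.

\bibitem{Leininger}
C.J. Leininger, Equivalent curves in surfaces, {\it Geom. Dedicata} {\bf 102} (2003), 151--177.

\bibitem{LyndonSchupp}
R.C. Lyndon and P.E. Schupp, {\it Combinatorial Group Theory}, Springer-Verlag, Berlin, 1977.

\bibitem{Randol}
B. Randol, The length spectrum of a Riemann surface is always of unbounded multiplicity, {\it Proc. Amer. Math. Soc.} {\bf 78} (1980), 455--456.

\bibitem{RSvW}
V. Reiner, K.M. Shaw, and S. van Willigenburg, Coincidences among skew Schur functions, {\it Adv. Math.} {\bf 216} (2007), 118--152.

\bibitem{Ruberman}
D. Ruberman, Mutation and volumes of knots in $S^3$, {\it Invent. Math.} {\bf 90} (1987), 189--215.

\bibitem{Stallings}
J.R. Stallings, Topology of finite graphs, {\it Invent. Math.} {\bf 71} (1983), 551--565.

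\end{thebibliography}
\end{document}
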